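\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Elementary group classification of Kolmogorov\\ and Fokker--Planck equations\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
Opanasenko and Popovych classified the Lie symmetries of (1+1)-dimensional Kolmogorov and Fokker--Planck equations
with time-independent coefficients up to the equivalence groups of these classes.
We give a short self-contained proof of their theorem,
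which needs neither the mapping method nor Lie's classification of linear parabolic equations.
Each drift has a single potential, and the two transform consistently under affine changes of the space variable.
The classification list is therefore obtained from normal forms of quadratic polynomials
and from solutions of $Z_{yy}=\nu^2Z$ taken modulo shifts.
The argument also corrects minor inaccuracies in the list and removes its repetitions.
One more computation gives the companion theorem on equations with time-dependent coefficients.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Linear parabolic equations in two independent variables were among the first equations to be sorted by their symmetries.
This was done by Lie~\cite{Lie1881} up to arbitrary point transformations;
see~\cite{Gungor2015,Ovsiannikov1982,PKI2008} for later treatments.
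Two subclasses are central to the theory of diffusion processes,
the class~$\bar{\mathcal K}$ of Kolmogorov equations and the class~$\bar{\mathcal F}$ of Fokker--Planck equations,
\begin{gather*}
\bar{\mathcal K}\colon\ \ u_t=Au_{xx}+Bu_x,\qquad
\bar{\mathcal F}\colon\ \ u_t=(Au)_{xx}+(Bu)_x,
\end{gather*}
where the diffusion coefficient $A\ne0$ and the drift~$B$ are functions of~$(t,x)$.
We keep the notation of~\cite{OP2022} for their subclasses.
For a fixed $\epsilon\in\{-1,1\}$, the \emph{reduced} equations, i.e., those with $A=\epsilon$, form the classes~$\mathcal K^\epsilon$ and~$\mathcal F^\epsilon$.
A prime, as in $\bar{\mathcal K}'$, $\bar{\mathcal F}'$, $\mathcal K'^\epsilon$ and~$\mathcal F'^\epsilon$, means that the coefficients do not depend on~$t$.

The equivalence group of such a class accounts for only a small part of the point transformations between its equations,
so classification modulo this group is much finer than Lie's.
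It was carried out by Opanasenko and Popovych~\cite{OP2022}.
Their main classification theorem is an explicit list for the four primed classes \cite[Sections~5.2 and~5.3, Table~2]{OP2022}.
For the other four classes, they described the list through solutions of heat equations with potentials \cite[Section~4.2]{OP2022}.

The proof in~\cite{OP2022} starts from Lie's list.
Its orbits under an infinite-dimensional pseudogroup are intersected with the set of time-independent potentials.
Each resulting potential is mapped to a family of drifts that depends on a spectral parameter and an eigenfunction.
As this correspondence is multivalued, a theory of weakly similar classes and several lemmas are needed to transfer equivalences along it.

A separate line of work detects additional symmetries directly.
It is well known that a time-independent drift admits them if and only if it satisfies one of a few Riccati equations
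\cite{CicognaVitali1990,CraddockLennox2009,Gungor2015,Gungor2022,Muravey2018}, and a probabilistic derivation has recently appeared in~\cite{Deho2026}.
Closest to us is the paper of Muravey~\cite{Muravey2018}, where, following Craddock and Lennox, these equations are derived and solved in special functions.
This criterion is our Lemma~\ref{lem:Special}, and we claim no novelty for it or for the idea of its proof.
To reach the theorem of~\cite{OP2022}, one must also find the equivalence groups and their orbits on drifts.
As far as we know, this is not done in those papers.

We show that both tasks are elementary.
All eight equivalence groups follow at once from the fact that the constants are the only common solutions of Kolmogorov equations,
combined with the duality between the two kinds of equations used in~\cite{OP2022,PKI2008}.
For the orbits, we reverse the correspondence of~\cite{OP2022}.
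A drift $B=\pm2W_x/W$ is assigned the single potential $V=W_{xx}/W$, which is a known semi-invariant~\cite{Gungor2015}.
This map is equivariant under the affine group of the line.
Hence it suffices to normalize~$V$ and to let its stabilizer act on the solutions of $W_{xx}=VW$.
Beyond calculus and basic theory of ordinary differential equations,
we quote only the infinitesimal invariance criterion and the asymptotics of the Whittaker function,
and the latter serves merely to write down fundamental systems of solutions.

Section~\ref{sec:Equiv} contains the computation of the equivalence groups,
and Section~\ref{sec:Sym} expresses Lie symmetries in terms of the potential.
The main theorem is proved in Section~\ref{sec:Stationary}.
Section~\ref{sec:General}, which is not needed for it, treats time-dependent coefficients.
The two proofs are compared in Section~\ref{sec:Conclusion}.

\section{Point transformations and equivalence groups}\label{sec:Equiv}

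Coefficients are real smooth functions on a product of open intervals, and point transformations are local diffeomorphisms.
Functions with tildes are evaluated at the transformed point. We set
\[
\sigma=1\ \ \mbox{for Kolmogorov equations},\qquad \sigma=-1\ \ \mbox{for Fokker--Planck equations},\qquad s:=\epsilon\sigma.
\]
The first lemma is classical, see, e.g.,~\cite{PKI2008}. We include a proof for completeness.

\begin{lemma}\label{lem:Form}
A point transformation between two equations of the form $u_t=Au_{xx}+Bu_x+Cu$, with coefficients depending on $(t,x)$ and $A\ne0$, is given by
\begin{gather}\label{eq:Form}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=M(t,x)u+N(t,x),\qquad T_tX_xM\ne0,
\end{gather}
and $T_t\tilde A=X_x^2A$. It connects the same two equations if $N$ is replaced by zero.
\end{lemma}

\begin{proof}
Let $T$, $X$ and~$Z$ be the components of the transformation, which are functions of $(t,x,u)$,
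and let $\mathrm D_t$ and~$\mathrm D_x$ be the total derivatives.
We work on the dense set of jets where $J:=\mathrm D_tT\,\mathrm D_xX-\mathrm D_xT\,\mathrm D_tX\ne0$.
The new first derivatives are defined by
\[
\mathrm dZ-\tilde u_{\tilde t}\,\mathrm dT-\tilde u_{\tilde x}\,\mathrm dX=\lambda(\mathrm du-u_t\,\mathrm dt-u_x\,\mathrm dx),
\]
and $\lambda\ne0$ since $\mathrm dT$, $\mathrm dX$ and~$\mathrm dZ$ are independent.
Differentiate the relations $\mathrm D_iZ=\tilde u_{\tilde t}\mathrm D_iT+\tilde u_{\tilde x}\mathrm D_iX$, $i\in\{t,x\}$, once more.
This shows that the Hessian form of~$\tilde u$ pulls back to $\lambda$ times that of~$u$, up to terms of order at most one.
Thus $\tilde u_{\tilde x\tilde x}$ contains $u_{tt}$ with the coefficient $\lambda(\mathrm D_xT)^2/J^2$.
The source equation does not constrain~$u_{tt}$, and so $\mathrm D_xT=0$, i.e., $T=T(t)$.

Now $T_t\tilde u_{\tilde t}=\lambda u_t+\cdots$ and $(\mathrm D_xX)^2\tilde u_{\tilde x\tilde x}=\lambda u_{xx}+\cdots$,
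where $\lambda$, $\tilde u_{\tilde x}$ and the omitted terms depend only on $(t,x,u,u_x)$.
Substitute this into the target equation and eliminate~$u_t$.
The coefficient of~$u_{xx}$ gives $T_t\tilde A=(X_x+X_uu_x)^2A$, whence $X_u=0$.
The coefficient of~$u_x^2$ then gives $Z_{uu}=0$.
Finally, $N$ is the image of the zero solution. It solves the linear target equation and can be subtracted.
\end{proof}

We call the transformations~\eqref{eq:Form} with $N=0$ \emph{linear}.
By Lemma~\ref{lem:Form} applied to flows, each Lie-symmetry vector field is the sum of a field $f\p_u$,
where $f$ is a solution, and a symmetry of the form $\tau(t)\p_t+\xi(t,x)\p_x+\eta(t,x)u\p_u$.
The symmetries of the latter form constitute the \emph{essential algebra} of the equation,
and linear transformations map essential algebras onto essential algebras.
The intersection of these algebras over a class is its \emph{essential kernel algebra}.
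To classify the class is to list, up to equivalence, the equations whose essential algebra is larger than this intersection.

The $(t,x,u)$-part of an equivalence transformation of a class is a single point transformation that maps every equation of the class into the class.
Since $N$ does not affect the coefficients of the image, we disregard it.

\begin{proposition}\label{pro:Equiv}
The equivalence transformations of~$\bar{\mathcal K}$ and~$\bar{\mathcal F}$ are
\begin{gather}\label{eq:Equiv}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=cX_x^{(\sigma-1)/2}u,\quad
\tilde A=\frac{X_x^2}{T_t}A,\quad \tilde B=\frac{X_xB+\sigma X_{xx}A-X_t}{T_t},
\end{gather}
where $c$ is a constant and $cT_tX_x\ne0$.
Those of the six subclasses are obtained by imposing $T_t=X_x^2$ for reduced classes and $T_{tt}=X_t=0$ for primed classes.
\end{proposition}

\begin{proof}
Each of the four Kolmogorov classes contains the three equations with $A=\epsilon$ and $B\in\{0,1,x\}$.
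Their images under an equivalence transformation have the solution $\tilde u=1$, so $1/M$ solves all three equations.
Comparing the first two, we find $M_x=0$ and then $M_t=0$.
For constant~$M$, the chain rule shows that every Kolmogorov equation is mapped to the Kolmogorov equation with the coefficients~\eqref{eq:Equiv}.
The value $A=\epsilon$ is preserved if and only if $T_t=X_x^2$.

In a primed class, the three transformed drifts are functions of~$X$ alone.
So are their differences $X_x/T_t$ and $xX_x/T_t$, and hence so is the ratio~$x$ of these differences.
This forces $X_t=0$ and then $T_{tt}=0$. These two conditions are clearly sufficient.

Suppose that a linear transformation connects equations $Lu=0$ and $\tilde L\tilde u=0$, where $L=\p_t-\cdots$ and $\tilde L=\p_{\tilde t}-\cdots$.
Then $T_t\tilde L\tilde u=MLu$, and for compactly supported~$u$ we have
\[
\iint\tilde w\,\tilde L\tilde u\,\mathrm d\tilde t\,\mathrm d\tilde x=\pm\iint MX_x\tilde w\,Lu\,\mathrm dt\,\mathrm dx.
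\]
Therefore the transformation with the same $(T,X)$ and with $1/(MX_x)$ in place of~$M$ connects the adjoint equations.
This correspondence is an involution.
The Fokker--Planck equation with coefficients $(A,B)$ is adjoint to the Kolmogorov equation with coefficients $(-A,B)$.
Hence the assertions for $\sigma=-1$ follow from those for $\sigma=1$.
\end{proof}

\begin{corollary}\label{cor:Reduced}
A classification list for $\mathcal K^\epsilon$, $\mathcal F^\epsilon$, $\mathcal K'^\epsilon$ or~$\mathcal F'^\epsilon$
is also one for $\bar{\mathcal K}$, $\bar{\mathcal F}$, $\bar{\mathcal K}'$ or~$\bar{\mathcal F}'$, respectively.
\end{corollary}

\begin{proof}
The choice $T=\epsilon t\sgn A$, $X=\int_{x_0}^x|A|^{-1/2}\,\mathrm dx$ makes an equation reduced.
A transformation~\eqref{eq:Equiv} that connects two reduced equations has $T_t=X_x^2$, and so it belongs to the group of the reduced class.
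\end{proof}

\section{Potentials and Lie symmetries}\label{sec:Sym}

From now on $A=\epsilon$. We write the drift in terms of a nowhere vanishing function~$U$ and define the \emph{potential}~$V$ by
\begin{gather}\label{eq:Potential}
B=2s\frac{U_x}U,\qquad V:=\frac{U_{xx}-sU_t}U.
\end{gather}
The function~$U$ is unique up to a factor depending on~$t$.

\begin{lemma}\label{lem:Sym}
The essential algebra of the reduced equation with the drift~\eqref{eq:Potential} consists of the vector fields
\[
Q(\tau,\chi,\rho)=\tau\p_t+\xi\p_x
-\epsilon\left(\frac{\tau_{tt}}8x^2+\frac{\chi_t}2x+\frac\epsilon4\tau_t+\rho+\frac12\xi B+s\tau\frac{U_t}U\right)u\p_u,
\]
where $\xi:=\frac12\tau_tx+\chi$, and the functions $\tau$, $\chi$ and~$\rho$ of~$t$ satisfy
\begin{gather}\label{eq:Classifying}
\tau V_t+\xi V_x+\tau_tV=\tfrac18\tau_{ttt}x^2+\tfrac12\chi_{tt}x+\rho_t.
\end{gather}
\end{lemma}

\begin{proof}
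Put $v=U^\sigma u$ and $L=\epsilon\p_t-\p_x^2+V$. The equation becomes $Lv=0$, because
\begin{gather*}
L(Uu)=\epsilon U(u_t-\epsilon u_{xx}-Bu_x)\quad\mbox{if}\quad\sigma=1,\\
u_t-(\epsilon u_x+Bu)_x=(Uv)_t-\epsilon(Uv_x-U_xv)_x=\epsilon ULv\quad\mbox{if}\quad\sigma=-1.
\end{gather*}
By the infinitesimal invariance criterion \cite[Section~5.1]{Olver1993}, the field $\tau(t)\p_t+\xi(t,x)\p_x+\phi(t,x)v\p_v$ is a symmetry if and only if
$LRv$ vanishes modulo $Lv=0$ and its differential consequences, where $R=\tau\p_t+\xi\p_x-\phi$.
The operator
\[
LR-(R+\tau_t)L=(\tau_t-2\xi_x)\p_x^2+(\epsilon\xi_t-\xi_{xx}+2\phi_x)\p_x+(\phi_{xx}-\epsilon\phi_t-\tau V_t-\xi V_x-\tau_tV)
\]
does not involve~$\p_t$, so the criterion says that its three coefficients vanish.
The first two give
\[
\xi=\tfrac12\tau_tx+\chi(t),\qquad
\phi=-\epsilon\big(\tfrac18\tau_{tt}x^2+\tfrac12\chi_tx+\rho(t)\big)-\tfrac14\tau_t,
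\]
and then the third gives~\eqref{eq:Classifying}.
In the variable~$u$, the function~$\phi$ is replaced by $\phi-\sigma(\tau U_t+\xi U_x)/U$.
\end{proof}

We call a potential $V=V(x)$ \emph{special} if a shift of~$x$ brings it to the form
\begin{gather}\label{eq:Special}
V=mx^{-2}+ax^2+bx-\kappa,\qquad m,a,b,\kappa\in\mathbb R,\quad mb=0.
\end{gather}

\begin{lemma}\label{lem:Special}
For the potential~\eqref{eq:Special}, the equation~\eqref{eq:Classifying} is equivalent to the system
\begin{gather}\label{eq:System}
m\chi=0,\quad \tau_{ttt}=16a\tau_t,\quad \chi_{tt}=4a\chi+3b\tau_t,\quad \rho_t=b\chi-\kappa\tau_t,
\end{gather}
whose solution space has dimension four if $m\ne0$ and six if $m=0$.
If $V=V(x)$ is not special, then \eqref{eq:Classifying} is equivalent to $\tau_t=\chi=\rho_t=0$.
\end{lemma}

\begin{proof}
The system~\eqref{eq:System} results from collecting the coefficients of $x^{-3}$, $x^2$, $x$ and~$1$.
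This step does not use the condition $mb=0$. Under that condition the dimensions are evident.

It remains to show that $V(x)$ is special if \eqref{eq:Classifying} has a solution with $(\tau_t,\chi)\not\equiv0$.
If $\tau_t\equiv0$, we fix~$t$ with $\chi(t)\ne0$ and see that $V_x$ is affine.
Otherwise we fix~$t$ with $\tau_t(t)\ne0$ and achieve $\chi(t)=0$ by a shift of~$x$, which preserves the form of~\eqref{eq:Classifying}.
Then $xV_x+2V$ is a polynomial of degree at most two, and so $V=mx^{-2}+ax^2+bx-\kappa$.
If $m\ne0$, then \eqref{eq:System} yields $\chi\equiv0$ and $b\tau_t\equiv0$, whence $b=0$.
\end{proof}

\section{Group classification for time-independent coefficients}\label{sec:Stationary}

For $B=B(x)$ we take $U=W(x)$, which is unique up to a constant factor.
The potential $V=W_{xx}/W=\frac14B^2+\frac12sB_x$ is then determined by the drift.
By Proposition~\ref{pro:Equiv}, the equivalence groups of~$\mathcal K'^\epsilon$ and~$\mathcal F'^\epsilon$
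act on drifts by $\tilde B(px+q)=B(x)/p$ with constants $p\ne0$ and~$q$. In terms of~$W$ and~$V$, this reads
\begin{gather}\label{eq:Affine}
\tilde W(px+q)=\mathrm{const}\cdot W(x),\qquad p^2\,\tilde V(px+q)=V(x).
\end{gather}

\begin{theorem}\label{thm:Main}
Let $\mathcal L$ be any of the classes $\bar{\mathcal K}'$, $\mathcal K'^\epsilon$, $\bar{\mathcal F}'$ and~$\mathcal F'^\epsilon$.
Its essential kernel algebra is $\langle\p_t,u\p_u\rangle$, and the equations of a Fokker--Planck class have no other common Lie symmetries.
Every equation of~$\mathcal L$ with a larger essential algebra is mapped by the equivalence group of~$\mathcal L$
to an equation with $A=\epsilon$ and $B=2sW_x/W$, where $W$ is a function from Cases~1--2c of Table~\ref{tab:List}
restricted to an interval without zeros.
This function is unique up to a constant factor.
The table gives the entire essential algebra in each case.
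\end{theorem}

\begin{table}[!ht]
\footnotesize
\def\arraystretch{1.5}
\caption{Inequivalent time-independent drifts $B=2sW_x/W$ and their essential algebras.}\label{tab:List}
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
no. & \hfil $V$ & \hfil $W$ & \hfil Fields completing $\p_t$, $u\p_u$ to a basis\\
\hline
0     & not special & $W(x)$ & none\\[1ex]
1     & $mx^{-2}$ & $\sqrt x\cos(\alpha\ln x)$ \ if $\nu={\rm i}\alpha$ & $D_0(t)$, $D_0(t^2)$\\
      &           & $\sqrt x$, \ $\sqrt x\ln x$ \ if $\nu=0$ & \\
      &           & $x^{1/2\pm\alpha}$, \ $\sqrt x\,(x^\alpha\pm x^{-\alpha})$ \ if $\nu=\alpha$ & \\
$1'$  & $mx^{-2}-1$ & $\sqrt x\,\mathcal Z_\nu(x)$ & $D_1(t)$, $D_1(t^2)$\\
$1''$ & $mx^{-2}+1$ & $\sqrt x\,\mathcal C_\nu(x)$ & $D_{-1}(t)$, $D_{-1}(t^2)$\\
1a    & $mx^{-2}-x^2-\kappa$ & $\Re\big((a_1-{\rm i}a_2)Y_{\rm i}\big)$ & $D_\kappa(\cos4t)$, $D_\kappa(\sin4t)$\\
1b    & $mx^{-2}+x^2-\kappa$ & $\Re(a_1Y_1+a_2Y_{-1})$ & $D_\kappa({\rm e}^{4t})$, $D_\kappa({\rm e}^{-4t})$\\[1ex]
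2     & $0$  & $1$, \ $x$ & $P(1)$, $P(t)$, $D_0(t)$, $D_0(t^2)$\\
$2'$  & $-1$ & $\cos x$ & $P(1)$, $P(t)$, $D_1(t)$, $D_1(t^2)$\\
$2''$ & $1$  & ${\rm e}^x$, \ $\cosh x$, \ $\sinh x$ & $P(1)$, $P(t)$, $D_{-1}(t)$, $D_{-1}(t^2)$\\
2a    & $-x^2-\kappa$ & $\Re\big((a_1-{\rm i}a_2)Y_{\rm i}\big)$ & $P(\cos2t)$, $P(\sin2t)$, $D_\kappa(\cos4t)$, $D_\kappa(\sin4t)$\\
2b    & $x^2-\kappa$ & $\Re(a_1Y_1+a_2Y_{-1})$ & $P({\rm e}^{2t})$, $P({\rm e}^{-2t})$, $D_\kappa({\rm e}^{4t})$, $D_\kappa({\rm e}^{-4t})$\\
2c    & $x$ & $a_1\mathrm{Ai}(x)+a_2\mathrm{Bi}(x)$ & $\bar P(1)$, $\bar P(t)$, $D_0(t)+\frac32\bar P(t^2)$, $D_0(t^2)+\bar P(t^3)$\\
\hline
\end{tabular}
\end{center}
The parameters are $\alpha>0$, $\kappa\in\mathbb R$ and $(a_1,a_2)\in\mathbb R^2\setminus\{0\}$.
In Cases~1--1b, $x>0$ and $m=\nu^2-\frac14$ with $\nu\in\mathbb R_{\geqslant0}\cup{\rm i}\mathbb R_{>0}$, $\nu\ne\frac12$.
In Cases~2a and~2b, $\nu=\frac12$, the function~$W$ is continued analytically from $x>0$ to~$\mathbb R$, and $W(0)W_x(0)\geqslant0$.
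By $\mathcal Z_\nu$ and~$\mathcal C_\nu$ we denote arbitrary nonzero real solutions of the Bessel and the modified Bessel equations of order~$\nu$.
$\mathrm{Ai}$ and~$\mathrm{Bi}$ are the Airy functions, and $Y_\omega$ is expressed through the Whittaker function in~\eqref{eq:Y}.
The vector fields are $D_\kappa(f)=Q(f,0,-\kappa f)$, $P(f)=Q(0,f,0)$ and $\bar P(f)=Q(0,f,\int\!f\,\mathrm dt)$,
with $Q$ from Lemma~\ref{lem:Sym} for $U=W$.
\end{table}

\begin{proof}
In view of Corollary~\ref{cor:Reduced}, we classify reduced equations.
By Lemmas~\ref{lem:Sym} and~\ref{lem:Special}, the essential algebra is larger than $\langle\p_t,u\p_u\rangle$ exactly when $V$ is special.
The last column of the table lists solutions of the constant-coefficient system~\eqref{eq:System}.
All equations of~$\mathcal L$ admit $\p_t$ and~$u\p_u$, and $W=\exp x^3$ has the non-special potential $9x^4+6x$.
This gives the essential kernel algebra.
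A~common solution~$f$ of the reduced Fokker--Planck equations with $B\in\{0,1,x\}$ satisfies $f_x=(xf)_x=0$ and thus vanishes.
So these equations share no nonzero field~$f\p_u$.

\medskip\noindent\emph{Normal forms of~$V$.}
Let $V$ be of the form~\eqref{eq:Special}.
If $m=0$, a shift removes~$b$ when $a\ne0$ and removes~$\kappa$ when $a=0\ne b$.
If $m\ne0$, then $b=0$, and after a reflection the domain lies in $x>0$.
Scalings act by $(m,a,b,\kappa)\mapsto(m,a/p^4,b/p^3,\kappa/p^2)$.
They reduce the polynomial part of~$V$ to
\[
0,\qquad \pm1,\qquad \pm x^2-\kappa\qquad\mbox{or, only for $m=0$,}\qquad x.
\]
This is the second column of the table.

Suppose that \eqref{eq:Affine} relates two of these normal forms.
Comparing the poles, we get $\tilde m=m$. If $m\ne0$, we also get $q=0$, and $p>0$ since both domains lie in $x>0$.
If the polynomial parts are nonzero, their leading coefficients give $p=\pm1$, with $p=1$ in Case~2c.
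If they are nonconstant, the next coefficients give $q=0$.
Hence $\tilde V=V$, and the remaining maps are
\begin{gather*}
x\mapsto px,\ p>0,\ \mbox{ in Case 1},\qquad x\mapsto px+q\ \mbox{ in Case 2},\\
x\mapsto\pm x+q\ \mbox{ in Cases $2'$ and $2''$},\qquad x\mapsto\pm x\ \mbox{ in Cases 2a and 2b},
\end{gather*}
with only the identity left in the other cases.
It remains to list the nonzero solutions of $W_{xx}=VW$ modulo these maps and constant factors.

\medskip\noindent\emph{Normal forms of~$W$.}
Modulo shifts of~$y$ and constant factors, a nonzero solution of $Z_{yy}=\nu^2Z$ is exactly one of
\begin{gather}\label{eq:Z}
\cos\alpha y\ \ (\nu={\rm i}\alpha);\qquad 1,\ y\ \ (\nu=0);\qquad {\rm e}^{\alpha y},\ {\rm e}^{-\alpha y},\ \cosh\alpha y,\ \sinh\alpha y\ \ (\nu=\alpha),
\end{gather}
where $\alpha>0$. In the last case, this is because shifts multiply the ratio of the coefficients of ${\rm e}^{\pm\alpha y}$ by arbitrary positive numbers.
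In Case~1, the substitution $W=\sqrt x\,Z$, $y=\ln x$ leads to this equation and turns scalings into shifts.
Thus \eqref{eq:Z} gives Case~1.
It also gives Cases~2, $2'$ and~$2''$, where $W=Z$, $y=x$ and $\alpha=1$,
and the additional maps only identify ${\rm e}^{-x}$ with~${\rm e}^x$.
In Cases~2a and~2b, the reflection changes the sign of $W(0)W_x(0)$.
If this product is zero, then $W$ is even or odd, and the reflection multiplies it by~$\pm1$.
So the condition $W(0)W_x(0)\geqslant0$ selects one representative.
In the other cases, non-proportional solutions are inequivalent.

\medskip\noindent\emph{Special functions.}
We only have to name the solutions. Case~2c is the Airy equation.
In Cases~$1'$ and~$1''$, the substitution $W=\sqrt x\,Z$ gives the Bessel and the modified Bessel equations $x^2Z_{xx}+xZ_x+(\pm x^2-\nu^2)Z=0$.
The Whittaker function $w=\mathrm W_{k,\mu}(z)$ satisfies \cite[Section~13.14]{DLMF}
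\[
w_{zz}=\big(\tfrac14-kz^{-1}+(\mu^2-\tfrac14)z^{-2}\big)w,\qquad w\sim z^k{\rm e}^{-z/2}\quad\mbox{as}\quad z\to\infty,\ \ |\arg z|\leqslant\pi.
\]
For $\omega\in\{1,{\rm i},-1\}$ with $0\leqslant\arg\omega\leqslant\pi$ and for $x>0$, put
\begin{gather}\label{eq:Y}
Y_\omega(x):=\omega^{-k}x^{-1/2}\,\mathrm W_{k,\nu/2}(\omega x^2),\qquad k:=\frac\kappa{4\omega}.
\end{gather}
This function solves $W_{xx}=\big((\nu^2-\frac14)x^{-2}+\omega^2x^2-\kappa\big)W$, and $Y_\omega\sim x^{2k-1/2}{\rm e}^{-\omega x^2/2}$ as $x\to+\infty$.
The solutions $\Re Y_1$ and $\Re Y_{-1}$ are independent, since the first is nonzero and decays while the second grows.
The real and imaginary parts of~$Y_{\rm i}$ are independent, since its argument is unbounded.
This gives the general solutions in Cases~1a, 1b, 2a and~2b.
\end{proof}

\begin{remark}\label{rem:Comparison}
The case numbers and the vector fields in Table~\ref{tab:List} are those of \cite[Table~2]{OP2022}, where $\sigma$ is denoted by~$\breve\epsilon$.
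Our list differs from the one in the arXiv version of that paper in the following points.
\begin{enumerate}\itemsep=0ex
\item
The value $\alpha=\frac12$ is excluded there from all of Case~1. It should be excluded only for real~$\nu$,
since $\sqrt x\cos(\frac12\ln x)$ has the potential $-\frac12x^{-2}$ and is equivalent to no other entry.
\item
The family $\sqrt x\,(a_1x^\alpha+a_2x^{-\alpha})$ is kept there in full. Scalings reduce it to four functions for each~$\alpha$.
\item
The Whittaker function of~$-x^2$ is in general not real, so we take real parts in Cases~1b and~2b.
\item
We use reflections instead of writing~$|x|$. In Cases~2a and~2b we also cover intervals containing~$0$, which accounts for the sign condition.
\end{enumerate}
\end{remark}

\section{Group classification for arbitrary coefficients}\label{sec:General}

For time-dependent drifts, the affine group is replaced by the pseudogroup~$\Gamma$ of the transformations
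\begin{gather}\label{eq:Gamma}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde U=\pm{\rm e}^{-s\Theta(t,x)}U\qquad\mbox{with}\quad T_t=X_x^2\ne0,\quad X_t=2\Theta_xX_x.
\end{gather}
The definition~\eqref{eq:Potential} says that $U$ solves the equation $\mathcal H_V\colon sU_t=U_{xx}-VU$.
Part~(i) of the next lemma is known~\cite{Gungor2015,PKI2008}, and the computation for part~(ii) also appears in \cite[Section~4.2]{OP2022}.

\begin{lemma}\label{lem:Gamma}
(i) A linear transformation maps $\mathcal H_V$ to~$\mathcal H_{\tilde V}$ if and only if it belongs to~$\Gamma$ and
\begin{gather}\label{eq:ActionOnV}
T_t\tilde V=V+\Theta_t-\Theta_x^2-s\Theta_{xx}.
\end{gather}
(ii) Two equations of~$\mathcal K^\epsilon$, or of~$\mathcal F^\epsilon$, are equivalent if and only if their functions~$U$ are $\Gamma$-equivalent.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:Form}, we may assume that $T_t=X_x^2$, and thus $X_{xx}=0$. Write $M=\pm{\rm e}^{-s\Theta}$ and $h=X_t/X_x$.
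The assertion follows from the identity
\begin{gather*}
\frac{T_t}M\big(s\tilde U_{\tilde t}-\tilde U_{\tilde x\tilde x}+\tilde V\tilde U\big)\\
\qquad=sU_t-U_{xx}+s(2\Theta_x-h)U_x+\big(T_t\tilde V-\Theta_t+h\Theta_x-\Theta_x^2+s\Theta_{xx}\big)U.
\end{gather*}
(ii) Under~\eqref{eq:Gamma} we have $2s\tilde U_{\tilde x}/\tilde U=(X_xB-X_t)/T_t$, which is the action~\eqref{eq:Equiv} on drifts.
For given $(T,X)$, the multiplier $\pm{\rm e}^{-s\Theta}$ is defined up to a nonvanishing factor depending on~$t$.
This is exactly the freedom in recovering $\tilde U$ from~$\tilde B$.
\end{proof}

As in~\cite{OP2022}, the next result is local. The reduction to a listed equation holds near each point of a dense open subset of the domain.

\begin{theorem}\label{thm:General}
Each of the classes $\bar{\mathcal K}$, $\mathcal K^\epsilon$, $\bar{\mathcal F}$ and~$\mathcal F^\epsilon$ has the essential kernel algebra~$\langle u\p_u\rangle$.
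Modulo its equivalence group, the equations with a larger essential algebra are listed without repetition by $A=\epsilon$, $B=2sU_x/U$.
Here $U$ ranges over the nonvanishing solutions of~$\mathcal H_V$ modulo the linear (that is, essential) point symmetries of~$\mathcal H_V$,
and $V$ ranges over the following potentials, given with the fields that complete $u\p_u$ to a basis of the essential algebra:
\begin{enumerate}\itemsep=0ex
\item non-special $V(x)$, taken modulo $V(x)\mapsto p^2V(px+q)+r$ with constants $p\ne0$, $q$, $r$: \ $Q(1,0,0)$;
\item $V=mx^{-2}$ with $m\ne0$: \ $Q(1,0,0)$, $Q(t,0,0)$, $Q(t^2,0,0)$;
\item $V=0$: \ $Q(1,0,0)$, $Q(t,0,0)$, $Q(t^2,0,0)$, $Q(0,1,0)$, $Q(0,t,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebras are given by Lemmas~\ref{lem:Sym} and~\ref{lem:Special}.
The essential kernel algebra lies in $\langle\p_t,u\p_u\rangle$ by Theorem~\ref{thm:Main}, and the drift $B=t$ excludes~$\p_t$.
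By Corollary~\ref{cor:Reduced} and Lemma~\ref{lem:Gamma}(ii), we have to classify the functions~$U$ under~$\Gamma$.
By Lemma~\ref{lem:Gamma}(i), the map $U\mapsto V$ is $\Gamma$-equivariant, and the stabilizer of~$V$ consists of the linear point symmetries of~$\mathcal H_V$.
It therefore suffices to show that a potential for which \eqref{eq:Classifying} has a solution with $(\tau,\chi)\not\equiv0$
is $\Gamma$-equivalent to exactly one listed potential.

Any polynomial $\Theta=\theta^2x^2+\theta^1x+\theta^0$ with coefficients $\theta^j(t)$ occurs in~\eqref{eq:Gamma}:
take $X=X^1(t)x+X^0(t)$ with $X^1_t=4\theta^2X^1$ and $X^0_t=2\theta^1X^1$. Moreover,
\[
\Theta_t-\Theta_x^2-s\Theta_{xx}=\big(\theta^2_t-4(\theta^2)^2\big)x^2+\big(\theta^1_t-4\theta^1\theta^2\big)x+\theta^0_t-(\theta^1)^2-2s\theta^2.
\]
Solving ordinary differential equations, we can locally prescribe these three coefficients.
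By~\eqref{eq:ActionOnV}, every potential that is at most quadratic in~$x$ is then equivalent to~$0$.
Taking $\theta^1=X^0=0$, we also see that $mx^{-2}+ax^2-\kappa$ is equivalent to~$mx^{-2}$.
Thus special potentials fall into Cases~2 and~3.

Evaluating~\eqref{eq:Classifying} at three values of~$x$ expresses $\tau_{ttt}$ and~$\chi_{tt}$ linearly through $\tau$, $\tau_t$ and~$\chi$.
So a nonzero solution $(\tau,\chi)$ does not vanish identically on any interval,
and the intervals of the following two kinds have a dense union.
\begin{itemize}\itemsep=0ex
\item
Where $\tau\equiv0$ and $\chi\ne0$, the equation~\eqref{eq:Classifying} shows that $V$ is at most quadratic in~$x$.
\item
Where $\tau\ne0$, the choice $X^1=|\tau|^{-1/2}$, $X^0_t=-\chi X^1/\tau$ maps $\tau\p_t+\xi\p_x$ to~$\pm\p_{\tilde t}$.
For the transformed equation, \eqref{eq:Classifying} says that $\tilde V$ is the sum of a function of~$\tilde x$ and a function of~$\tilde t$.
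The latter is removed by a transformation with $\Theta$ depending on time only.
\end{itemize}
Hence the list is complete.

The three cases are distinguished by the dimensions $2$, $4$ and~$6$ of their algebras.
In Case~2, \eqref{eq:ActionOnV} requires $\tilde m(x+X^0/X^1)^{-2}-mx^{-2}$ to be polynomial in~$x$, so $\tilde m=m$.
In Case~1, the algebra projects onto $\langle\p_t\rangle$, and an equivalence must map $\p_t$ to a constant multiple of~$\p_{\tilde t}$.
Then $T_{tt}=X_t=\Theta_x=0$, and $\Theta_t$ is constant by~\eqref{eq:ActionOnV}.
These transformations give exactly the stated identification.
\end{proof}

\begin{remark}
This is the classification theorem of \cite[Section~4.2]{OP2022}, where the potential is $C=-\epsilon V$
and $\mathcal H_V$ is denoted by $\mathcal P^{\epsilon\breve\epsilon}_{\breve\epsilon C}$.
The five fields listed there are $Q(1,0,0)$, $Q(2t,0,0)+\frac12u\p_u$, $Q(4t^2,0,0)$, $Q(0,1,0)$ and $Q(0,2t,0)$.
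\end{remark}

\section{Conclusion}\label{sec:Conclusion}

Once the equivalence groups are known, Theorem~\ref{thm:Main} rests on one operator identity,
one first-order linear ordinary differential equation and the affine action~\eqref{eq:Affine}.
The four classes are handled simultaneously.
In comparison with~\cite{OP2022}, the proof dispenses with uniform subalgebras, normalization and weak similarity of classes,
Lie's list, the orbits of time-dependent transformations and the lemmas that transfer equivalences between classes.
In comparison with the Riccati criterion, the only further input is Proposition~\ref{pro:Equiv} and the elementary list~\eqref{eq:Z}.

The saving comes from keeping the constant term of the potential.
In~\cite{OP2022}, potentials are taken modulo constants, and the constant returns as a spectral parameter on which a separate group acts in each case.
If it is kept, the potential is a function of the drift, and completeness and inequivalence follow from the same normal-form computation.
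The logical order is reversed as well:
Lie's three cases appear in Theorem~\ref{thm:General} as a consequence of the time-independent analysis.

\end{document}
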